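\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\BB{{\mathbb B}}
\def\fg{{\mathfrak g}}
\def\fn{{\mathfrak n}}
\def\cK{{\mathcal K}}
\def\re{\operatorname{Re}}
\def\pa{\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Tubes with Affinely Homogeneous Base]{The Classification of Tube Domains
in $\CC^4$ with Affinely Homogeneous Base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32M10; Secondary 32V40, 53A15}
\keywords{Tube domains, Holomorphic homogeneity, Levi degeneracy}

\begin{abstract}
We classify all tube domains in $\CC^4$ with affinely homogeneous base, making
no assumption on the boundary. Up to biholomorphism there are exactly $72$.
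Fourteen of them form the list obtained by Eastwood, Ezhov, and Isaev for
non-degenerate boundary. Dimension four is the last in which a finite list
exists: for every $n\geq5$ we exhibit a continuum of mutually inequivalent
tube domains in $\CC^n$ with affinely homogeneous base.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Bounded homogeneous domains, first studied by \'E.~Cartan \cite{C}, are well
understood through their realisation as Siegel domains \cite{P-S}, and in low
dimensions they have been listed \cite{KT}. Much less is known about homogeneous
domains without a bounded realisation. Penney \cite{P} developed a structure
theory for the rational ones, and Winkelmann \cite{Wi} classified homogeneous
complex manifolds of dimension three.

A basic supply of examples consists of the tubes $D_\Omega:=\Omega+i\RR^n$ whose
base $\Omega\subset\RR^n$ is a domain on which some group of affine maps acts
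transitively. Building on \cite{EE,EI}, Eastwood, Ezhov, and Isaev \cite{EEI}
showed that there are exactly $14$ such tubes in $\CC^4$, up to biholomorphism,
for which $\pa\Omega$ contains a non-degenerate affinely homogeneous
hypersurface. Ezhov, Medvedev, and Schmalz \cite{EMS} went on to higher
dimensions. They keep the non-degeneracy hypothesis and treat boundaries that are
either definite, or Lorentzian with large isotropy.

Here we remove the hypothesis on the boundary altogether. Consider the following
domains, where $\epsilon,\delta=\pm1$ and $\gamma=-1,0,1$:
\begin{equation}\label{list}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
n&\mbox{Name}&\mbox{Subset of }\RR^n\\ \hline
1&\RR,\ \RR_+&\mbox{the line, the half-line}\\
2,3,4&O_n&x\neq0\\
2,3,4&B_n^\pm&x_n>\pm(x_1^2+\dots+x_{n-1}^2)\\
3,4&L_n^\pm&x_n>\pm(x_2^2+\dots+x_{n-1}^2)/x_1,\quad x_1>0\\
3,4&K_n&x_1x_n<x_2^2+\dots+x_{n-1}^2\\
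3&S_3&x_3>x_1x_2\\
3&S_3'&x_3>x_1x_2,\quad x_1>0\\ \hline
4&S_4^\pm&x_4>x_1x_2\pm x_3^2\\
4&N^{\epsilon\delta}&x_4>x_1x_2+\epsilon(x_3^2+x_1^2x_3+\delta x_1^4)\\
4&H_\gamma^\pm&x_4>x_1x_2\pm x_1^\gamma x_3^2,\quad x_1>0\\ \hline
4&\Pi&x_3+ix_4\neq(x_1+ix_2)^2\\
4&K_{2,2}&x_1x_4>x_2x_3\\
4&Q^\pm&\mbox{binary cubics with }\pm\mbox{discriminant}>0\\
4&Y&x_4>x_2x_3/x_1,\quad x_1>0\\
4&Y'&x_4>x_2x_3/x_1,\quad x_1>0,\quad x_2>0\\
4&Y''&x_4>x_2x_3/x_1+x_2^3/x_1^2,\quad x_1>0\\
4&V^{\epsilon\delta}&x_4>\epsilon x_2^2/x_1+\delta x_3^2,\quad x_1>0\\
4&J^\pm&x_4>x_2x_3/x_1\pm x_2^2/x_1^2,\quad x_1>0\\
4&P&x_4>x_1x_2+x_1^2x_3\\
4&P'&x_4>x_1x_2+x_1^2x_3,\quad x_1>0\\
4&P''&x_4>x_1x_2+x_1^2x_3,\quad x_3>0\\
4&T^\pm&x_4>x_1x_2,\quad x_3>\pm x_1^2
\end{array}
\end{equation}
The table has $2$, $3$, $8$, $36$ entries in dimensions $1$, $2$, $3$, $4$.

\begin{theorem}\label{classify}
All the domains {\rm(\ref{list})} are affinely homogeneous. If $n\leq4$, a tube
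domain in $\CC^n$ with affinely homogeneous base is biholomorphic to the tube
over exactly one product of domains from {\rm(\ref{list})}, the order of the
factors being disregarded. In particular, there are exactly $2$, $6$, $18$, $72$
such tube domains, up to biholomorphism, for $n=1$, $2$, $3$, $4$.
\end{theorem}

\begin{theorem}\label{family}
For every $n\geq5$ there is a continuum of mutually non-biholomorphic tube
domains in $\CC^n$ with affinely homogeneous base.
\end{theorem}

The $14$ domains of \cite{EEI} are, after affine changes of coordinates, the tubes
over $B_4^\pm$, $S_4^\pm$, $N^{\epsilon\delta}$, $H_\gamma^\pm$. We quote from
\cite[Theorem~0.1]{EEI} only that these $14$ are mutually inequivalent. The
completeness of our list is proved by hand, without the classification \cite{EE}
or computer algebra. Several other entries are of course familiar: the convex
ones give the bounded homogeneous domains of \cite{KT}, and the boundaries of
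$Q^\pm$, $Y'$, $Y''$ occur among the linear free divisors classified
in~\cite{GMNS}. Homogeneity of the \emph{base} is essential to
Theorem~\ref{classify}. We do not classify all holomorphically homogeneous tubes,
and an example at the end of the paper shows that there are more.

The paper is organised as follows. In Section~\ref{bases} we state the affine
classification of the bases and prove it when the symmetry group has no invariant
direction. Section~\ref{graphs} deals with the remaining case. There the main tool
is an isotropy element that rescales the transverse direction, as used for
non-degenerate boundaries in~\cite{EMS}. In Section~\ref{holo} we decide which
tubes are biholomorphic and so prove Theorem~\ref{classify}.
Section~\ref{five} proves Theorem~\ref{family}.

\section{Classification of the Bases}\label{bases}

\begin{proposition}\label{affine}
A domain in $\RR^n$, $n\leq4$, is affinely homogeneous if and only if it is
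affinely equivalent to a product of domains taken from {\rm(\ref{list})} and from
the following:
\begin{gather}
x_3>x_1x_2+x_1^3\ \mbox{ in }\RR^3,\qquad x_4>x_1x_2\pm x_3^2+x_1^3,\label{E1}\\
x_4>x_1x_2\pm(x_3^2+x_1^2x_3+\alpha x_1^4),\quad\alpha\in\RR,\label{E2}\\
x_4>x_1x_2+x_1^2x_3\pm x_1^4,\label{E3}\\
x_4>x_1x_2+x_1^2x_3,\quad x_3<0.\label{E4}
\end{gather}
\end{proposition}

We first check homogeneity. The domains $O_n$, $K_n$, $K_{2,2}$, $Q^\pm$ are open
orbits of the linear groups in Lemma~\ref{irred} below. The domain
$\Pi=\{w\neq u^2\}\subset\CC^2$ is an orbit of the maps
$(u,w)\mapsto(\lambda u+b,\lambda^2w+2\lambda bu+b^2)$. The domains $L_n^\pm$,
$Y$, $Y'$, $Y''$ are the cones over $B_{n-1}^\pm$, $S_3$, $S_3'$ and the first
domain in (\ref{E1}), and cones over homogeneous domains are homogeneous.

The other domains have the form $x_n>\varphi$, possibly with a second inequality,
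and diagonal matrices rescale their defining functions independently. It
therefore suffices to move transitively along the common level sets of these
functions. If $X$ is an affine vector field on $\RR^{n-1}$ and $X\varphi$ is
affine, then $X+(X\varphi)\pa_n$ preserves $x_n-\varphi$. For quadratic $\varphi$
we take translations $X$ (for $T^\pm$, we lift $\pa_1,\pa_2$ to both $x_3$
and~$x_4$). Otherwise we take the following fields:
$$\renewcommand{\arraystretch}{1.2}\begin{array}{l|l}
(\ref{E1})&\pa_1-3x_1\pa_2,\ \ \pa_2,\ \mbox{ and }\pa_3\mbox{ if }n=4\\
\varphi=x_1x_2+\kappa x_3^2+x_1^2x_3+\alpha x_1^4&
\pa_2,\ \ \pa_3-x_1\pa_2,\ \ \pa_1-4\alpha x_1\pa_3+(8\alpha\kappa-2)x_3\pa_2\\
H_1^\pm,\ H_{-1}^\pm&\pa_2\mbox{ and, respectively, }\pa_3\mp2x_3\pa_2,\ \ x_1\pa_3\\
V^{\epsilon\delta}&x_1\pa_2,\ \ \pa_3\\
J^\pm&x_1\pa_3,\ \ x_1\pa_2\mp2\pa_3.
\end{array}$$
Up to the sign of $x_3$, the second line covers (\ref{E2})--(\ref{E4}),
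$N^{\epsilon\delta}$, $P$, $P'$, $P''$. One omits the third field for $P'$, and
the second for $P''$ and~(\ref{E4}).

Conversely, let $\Omega\subset\RR^n$ be affinely homogeneous. Let $G$ be the
identity component of its affine symmetry group, with Lie algebra $\fg$ of affine
vector fields. Then $\Omega$ is a component of the complement of the algebraic
set where $\fg$ fails to span~$\RR^n$. So $G$ is the identity component of the
stabiliser of this set, which is a real algebraic group. We may therefore use
the following standard facts \cite{OV} for $G$, for its stabilisers, and for their
images under projections. The Lie algebra contains the hyperbolic, elliptic, and
nilpotent parts of its elements. The group is a semidirect product of a
reductive group, which has a fixed point, and a unipotent group, which acts
trivially on irreducible representations.

A linear subspace of $\RR^n$ is called \emph{invariant} if the linear parts of $G$
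preserve it. Arguing by induction on $n$, we must show that $\Omega$ is listed in
Proposition~\ref{affine} or is a product of homogeneous domains. There are three
cases, according to the dimension of an irreducible invariant subspace.

\begin{lemma}\label{irred}
Let $2\leq n\leq4$. An open orbit of a connected algebraic affine group with
irreducible linear part is one of $\RR^n$, $O_n$, $L_n^+$, $K_n$, $K_{2,2}$,
$Q^\pm$. Unless the group contains all translations, it has a unique fixed point.
\end{lemma}

\noindent{\em Proof:}\quad The translations in the group form an invariant
subspace. If there are none, the unipotent radical is trivial, so the group is
reductive and we may take it to be linear. For $n=2$ it contains rotations and
the orbit is~$O_2$. For $n=3$ the derived algebra is $\mathfrak{sl}(3,\RR)$,
$\mathfrak{so}(3)$, or $\mathfrak{so}(2,1)$. For $n=4$, if the complexified
representation is irreducible, the derived algebra is $\mathfrak{sl}(4,\RR)$,
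$\mathfrak{sp}(4,\RR)$, $\mathfrak{so}(p,4-p)$, or $\mathfrak{sl}(2,\RR)$ acting
on binary cubics. In all these cases the centre consists of real scalars. In the
remaining case the algebra lies in $\mathfrak{gl}(2,\CC)$, with derived algebra
$\mathfrak{sl}(2,\CC)$, $\mathfrak{su}(2)$, or $\mathfrak{su}(1,1)$. Thus the open
orbit is $O_n$, a component of the complement of an indefinite quadratic cone,
or~$Q^\pm$.\qed

\begin{lemma}\label{middle}
If there is an irreducible invariant subspace $W$ with $2\leq\dim W<n\leq4$, then
$\Omega$ is $\Pi$, $K_{2,2}$, or a product of homogeneous domains.
\end{lemma}

\noindent{\em Proof:}\quad Let $\rho$ be the representation on $W$, let $\Omega'$
be the image of $\Omega$ in $U:=\RR^n/W$, and let $p\in\Omega'$. The stabiliser
$G_p$ is transitive on the fibre~$\Omega_p$. If $\Omega_p$ is all of $W$, then
$\Omega=\Omega'\times W$, so assume that it is not. If $\dim W=3$, a Levi
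subalgebra of $\fg$ acts irreducibly on $W$ and trivially on the line $U$, and so
lies in~$\fg_p$.

\emph{Suppose that $\rho(\fg_p)$ is irreducible.} By Lemma~\ref{irred}, $G_p$ fixes
a unique point $\varphi(p)$ of the fibre, and the graph of
$\varphi:\Omega'\to W$ is an orbit of~$G$. If the Hessian $D^2\varphi$ vanishes at
$p$, it vanishes everywhere and we may take $\varphi=0$. Then
$\Omega_{gp}=\rho(g)\Omega_p$. Either $\Omega_p=W\setminus\{0\}$, or
$\rho(\fg_p)=\RR\oplus\mathfrak{so}(2,1)=\rho(\fg)$. In both cases
$\Omega=\Omega'\times\Omega_p$.

If $D^2\varphi(p)\neq0$, it is a $\fg_p$-equivariant surjection $S^2U\to W$. This
forces $\dim U=\dim W=2$ and allows us to identify $U$ and $W$ with $\CC$ so that
$\fg_p$ acts by complex scalars and $D^2\varphi(p)$ is $u\mapsto u^2$. As
$\Omega_p$ is open, all complex scalars occur. Hence $\fg_p$ contains a
hyperbolic element with eigenvalue $1$ on $U$ and $2$ on~$W$. It follows that
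$\Omega'=U$ and that $\varphi$ is $u^2$ up to an affine map. So $\Omega=\Pi$.

\emph{Suppose that $\rho(\fg_p)$ is reducible}, so that $\dim W=2$. There is an
elliptic element of $\fg$ that rotates~$W$, and it can fix no point
of~$\Omega'$. Hence $\dim U=2$ and this element rotates $U$ about a point outside
$\Omega'$. By the case $n=2$ of the proposition, $\Omega'=O_2$. Put the origin at
a fixed point of the reductive part of $G$, and realise $U$ as a complement to $W$
preserved by that part. The Lie algebra $\fn$ of the unipotent radical consists of
fields $(Bu+b)\cdot\pa_w$. The vectors $b$ that occur form an invariant subspace of
$W$. If it were $W$, the fibres near $u=0$ would be whole planes. So $b=0$ and $G$
is linear. For the same reason, the vectors $Bu$, $B\in\fn$, are parallel for
each~$u$.

If $\fn\neq0$, the images of the maps $B$ span $W$. They cannot then all have rank
one, as they would share an image. So some $B$ is invertible and $\fn=\RR B$. We
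use $B$ to identify $U$ with~$W$. If $\fn=0$, note that $\rho(\fg)\neq\CC$, since
$\rho(\fg_p)$ is reducible and at least $2$-dimensional. So $\fg$ has an ideal
$\mathfrak{sl}(2,\RR)$ acting non-trivially on~$W$. This ideal is not contained in
$\fg_p$, so it acts non-trivially on $U$, and again we identify $U$ with~$W$. In
both cases $G$ consists of maps $(u,w)\mapsto(gu,\lambda gw+\mu gu)$, and so
preserves the sign of $\det(u,w)$. Moreover $\Omega_p$ is invariant under
translation along $\RR p$, by the action of $\fn$ or of a unipotent subgroup
of~${\rm SL}(2,\RR)$. Since $G_p$ acts linearly on $W/\RR p$, the fibre $\Omega_p$
is a half-plane. Thus $\Omega=\{\pm\det(u,w)>0\}$, which is~$K_{2,2}$.\qed

\section{Domains Bounded by a Graph}\label{graphs}

We finish the proof of Proposition~\ref{affine} by treating the case in which the
direction of $\pa_n$ is invariant. Put $m=n-1$, and let $\Omega'$, $G'$, $\fg'$ be
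the projections of $\Omega$, $G$, $\fg$ to~$\RR^m$. The stabiliser of
$p\in\Omega'$ has an open orbit on the line over~$p$. Either it is transitive
there, and $\Omega=\Omega'\times\RR$, or it fixes a unique point~$\varphi(p)$. In
the latter case the graph $\Gamma$ of $\varphi$ is an orbit of $G$, the function
$\varphi$ is analytic on $\Omega'$, and after a change of sign
$$\Omega=\{x'\in\Omega',\ x_n>\varphi(x')\}.$$
If $\varphi$ is affine, then $\Omega\cong\Omega'\times\RR_+$. Assume that it is not.

Let $\chi$ be the character by which $\fg$ acts on~$\pa_n$. If $X$ is the
projection of an element of $\fg$, then $X\varphi-\chi\varphi$ is affine. So $G'$
preserves each derivative $D^r\varphi$, $r\geq2$, up to constant factors. In
particular the Hessian has constant rank, and $\varphi$ is quadratic if
$D^3\varphi$ vanishes at one point.

The stabiliser of a point of $\Gamma$ contains a hyperbolic element $h$ with
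$\chi(h)=1$. Take that point as the origin, with tangent plane $x_n=0$, and
diagonalise:
$$h=w_1x_1\pa_1+\dots+w_mx_m\pa_m+x_n\pa_n.$$
Give $x_j$ the \emph{weight} $w_j$ and $\pa_j$ the weight~$-w_j$. Then
$\varphi=\varphi_2+\varphi_3+\cdots$, with $\varphi_r$ of degree $r$, contains only
monomials of weight~$1$. Splitting $\fg$ into weight spaces, we find fields
$X_j\in\fg'$ of weight $-w_j$ with $X_j(0)=\pa_j$. They satisfy
\begin{equation}\label{basic}
X_j\varphi=\pa_j\varphi_2+\chi_j\varphi,\qquad\chi_j=0\mbox{ if }w_j\neq0.
\end{equation}

\begin{lemma}\label{base}
If all weights are positive, then $\Omega'=\RR^m$. Suppose instead that one
coordinate $t=x_j$ has weight zero and that the others have positive weight. Write
$s\pa_t$, with $s=1+kt$, for the $\pa_t$-component of~$X_j$. Then:
\begin{itemize}
\item[(a)] $\varphi$ is polynomial in the other coordinates, and if its
coefficients are rational in $t$, they have no complex pole away from $s=0$;
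\item[(b)] if $\varphi$ has a pole, or its Hessian drops rank, along $s=0$, then
$\Omega'=\{s>0\}$;
\item[(c)] if $G'$ preserves the direction of $dt$, then $\Omega'$ is $\RR^m$ or a
half-space bounded by a level set of~$t$.
\end{itemize}
\end{lemma}

\noindent{\em Proof:}\quad The open set $\Omega'$ is invariant under the flow of
$h$, and this gives the first claim. In the second situation $X_j$ is tangent to
the $t$-axis, so $\Omega'$ contains the part of that axis where $s>0$. By the flow
of $h$ it contains all of $\{s>0\}$, and (b) and (c) follow. Finally,
(\ref{basic}) says that the vector $u(t)$ of coefficients satisfies a system
$su'=Lu+b$ with constant $L$ and~$b$. This gives~(a).\qed

\smallskip
Call $\varphi$ \emph{cylindrical} if it is constant in some fixed direction.

\begin{lemma}\label{cylinder}
If $\varphi$ is cylindrical, then $\Omega$ is $T^\pm$ or a product of homogeneous
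domains, or else Lemma~\ref{middle} applies.
\end{lemma}

\noindent{\em Proof:}\quad The directions in which $\varphi$ is constant are the
rulings of the cylinder $\Gamma$, so they form an invariant subspace. If
Lemma~\ref{middle} does not apply, this subspace contains an invariant line, say
that of~$\pa_m$. As above, $\Omega'$ is $\Omega''\times\RR$ or
$\{x''\in\Omega'',\ x_m>\psi(x'')\}$. So $\Omega$ is the product of its projection
along $\pa_m$ with $\RR$ or $\RR_+$, unless $\psi$ is present and not affine. In
that case the stabiliser of a point of $\Omega''$ is transitive on a quadrant. It
therefore contains a $2$-dimensional split torus that rescales the non-zero forms
$D^2\varphi$ and $D^2\psi$ independently. This torus acts faithfully on
$\RR^{m-1}$, so $m=3$ and it is the full diagonal group. Hence $\Omega''=\RR^2$,
and $\varphi$, $\psi$ are multiples of two different quadratic monomials, up to
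affine functions. We obtain $B_2^\pm\times B_2^\pm$, with independent signs,
or~$T^\pm$.\qed

\smallskip
From now on $\varphi$ is not cylindrical. Let $\cK$ be the kernel of the Hessian.
For a section $\xi$ of $\cK$, differentiation of $D^2\varphi(\xi,\cdot)=0$ gives
\begin{equation}\label{M}
D^3\varphi(\xi,u,v)=-D^2\varphi(M_\xi u,v),\qquad
\mbox{where }M_\xi u:=D_u\xi\bmod\cK.
\end{equation}
Thus $D^3\varphi(\cK,\cK,\cdot)=0$, and $M_\xi$ is a self-adjoint endomorphism of
$\RR^m/\cK$ depending tensorially on~$\xi$. This is the classical focal operator of
a degenerate Gauss map \cite{AG}. If $\cK\neq0$, then $M\neq0$, for otherwise $\cK$
would be constant and $\varphi$ cylindrical.

\subsection*{The cases $m=1$ and $m=2$}
For $m=1$ we have $w_1=1/2$ and $\Omega=B_2^\pm$. Let $m=2$.

If the Hessian has rank one, then $\varphi_2=\pm x_1^2$, and $\varphi_3$ is a
non-zero multiple of $x_1^2x_2$ by~(\ref{M}). So $w=(1/2,0)$,
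$\varphi=f(x_2)x_1^2$, and $X_1=(1+cx_2)\pa_1$. Now (\ref{basic}) gives
$f=\pm1/(1+cx_2)$, and Lemma~\ref{base} gives $\Omega=L_3^\pm$.

If the rank is two, then $w=(a,1-a)$ with $a\leq1/2$. When $a=1/2$ we obtain
$B_3^\pm$ or~$S_3$. Otherwise $\varphi_2=x_1x_2$. If $\varphi=\varphi_2$, then $G'$
has diagonal linear part. For $a\neq0$ the fields $X_1$, $X_2$ are then
translations, and for $a=0$ Lemma~\ref{base}(c) applies. We obtain $S_3$
or~$S_3'$. If $\varphi_3\neq0$, then $a=1/3$ or $a=0$. For $a=1/3$ we may scale to
$\varphi=x_1x_2+x_1^3$, which is~(\ref{E1}). For $a=0$ we have
$\varphi=f(x_1)x_2$ and $X_2=(1+cx_1)\pa_2$, whence
\begin{equation}\label{moebius}
f=x_1/(1+cx_1).
\end{equation}
By Lemma~\ref{base}, $\Omega$ is equivalent to $\{x_3>x_2/s,\ s>0\}$.
Multiplication by $s$ shows that this is~$S_3'$.

\subsection*{The case $m=3$, rank three}
If all weights equal $1/2$, we obtain $B_4^\pm$ or~$S_4^\pm$. Otherwise
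$\varphi_2=x_1x_2+\epsilon x_3^2$ and $w=(a,1-a,1/2)$ with $a<1/2$.

Suppose that $\varphi=\varphi_2$. If $a>0$, then $\Omega'=\RR^3$. The linear parts
of $\fg'$ are conformal, so their weights are among $0,\pm(1/2-a)$. Hence for $a<0$
all the $X_j$ are translations, and again $\Omega'=\RR^3$. For $a=0$ we still have
$X_2=\pa_2$. The translations in $\fg'$ then form either all of $\RR^3$ or an
invariant line or plane containing the null vector~$\pa_2$. In the latter case the
direction of $\pa_2$ is invariant, hence so is that of $dx_1$, and
Lemma~\ref{base}(c) applies. We obtain $S_4^\pm$ or~$H_0^\pm$.

Suppose that $\varphi_3\neq0$. A cubic monomial $x_1^ix_2^jx_3^l$ has weight $1$
only if $(i-j)(1-2a)=1$, so $a=1/3$, $1/4$, or~$0$. In the first two cases
$\Omega'=\RR^3$, and listing the monomials of weight $1$ gives (\ref{E1})
and~(\ref{E2}). For $a=0$ we have
$$\varphi=f(x_1)x_2+\epsilon g(x_1)x_3^2,\quad X_2=(1+cx_1)\pa_2,\quad
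X_3=(1+dx_1)\pa_3+2\epsilon ex_3\pa_2.$$
Equations (\ref{basic}) give (\ref{moebius}) and $(1+dx_1)g+ef=1$, and they show
that $sg'/g$ is constant. By Lemma~\ref{base}(a), $c\in\{0,k\}$. If $k=0$, then
$g=1$ and $\varphi$ is quadratic. So $k\neq0$ and $g=s^r$, where $r\in\{-1,1\}$ if
$c=0$, and $r\in\{-2,-1,0\}$ if $c=k$. After an affine change the inequality reads
$$x_4>sx_2+\epsilon s^{\pm1}x_3^2\qquad\mbox{or}\qquad
x_4>s^{-1}(x_2+\epsilon s^\gamma x_3^2),\quad\gamma\in\{-1,0,1\},$$
and $\Omega'=\{s>0\}$ by Lemma~\ref{base}(b). Multiplying the second inequality by
$s$ and exchanging $x_2$ with $-x_4$, we see that $\Omega=H_\gamma^\pm$ in all cases.

\subsection*{The case $m=3$, rank two}
Let $\pa_3$ span $\cK$ at the origin, and put $M=M_{\pa_3}$ there. Then
$(w_1,w_2)=(a,1-a)$, and $\pa_3\varphi_3$ is a non-zero quadratic form in
$x_1,x_2$ of weight $1-w_3$.

\smallskip\noindent\emph{Case 1: $M$ is scalar.} Here $w_3=0$, and we may assume
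$a\leq1/2$. Normalise $\xi$ everywhere by $M_\xi=1$. Then
$d(x'-\xi)=\theta\,\xi$ for a $1$-form~$\theta$. Differentiating again gives
$\theta(u)v-\theta(v)u\in\cK$ for all $u,v$, so $\theta=0$. Thus $o:=x'-\xi$ is a
fixed point of $G'$ on the $x_3$-axis. The function $\xi\varphi-\varphi$ has zero
gradient and vanishes at the origin. So $\Gamma$ is a cone, and
$\varphi=s\,\psi(x_1/s,x_2/s)$, where $s$ is the affine function of $x_3$ with
$s(o)=0$ and $s(0)=1$.

The fields $X_j$ are linear in $(x_1,x_2,s)$. Comparison of weights shows that
$X_2$ has no $\pa_s$-component, and neither has $X_1$ if $a\neq0$. For $a\neq0$,
therefore, $\psi$ satisfies (\ref{basic}) with $m=2$, and so is quadratic or
$x_1x_2+x_1^3$. For $a=0$, the field $X_2$ gives (\ref{moebius}), so that
$\varphi=x_1x_2/(s+cx_1)$. In every case the poles of $\varphi$ form a plane
$\{\ell=0\}$ through $o$, which $G'$ must preserve. Dilations about the vertex
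commute with $G$, so $\Omega$ is a cone, lying in $\{\ell>0\}$, say. Its section
by $\ell=1$ is a homogeneous domain in $\RR^3$ with a non-degenerate surface in its
boundary. By the case $n=3$, this section is $B_3^\pm$, $S_3$, $S_3'$,
or~(\ref{E1}). Hence $\Omega$ is $L_4^\pm$, $Y$, $Y'$, or~$Y''$.

\smallskip\noindent\emph{Case 2: $M$ is not scalar and $a=1/2$.} Here $w_3=0$ and
$\varphi=\langle q(t)y,y\rangle$, with $t=x_3$, $y=(x_1,x_2)$, and $q(t)$ a
symmetric matrix. The combinations of $X_1$ and $X_2$ have the form
$(b+tCb)\cdot\pa_y$, with $C$ a constant matrix. By (\ref{basic}),
$q(t)=q(0)(1+tC)^{-1}$, and $C=M$ by~(\ref{M}). By Lemma~\ref{base}(a), the
eigenvalues of $M$ lie in~$\{0,k\}$. There are three possibilities.

If $M={\rm diag}(k,0)$, its eigenvectors are orthogonal, so
$\varphi=\epsilon x_1^2/s+\delta x_2^2$ and $\Omega=V^{\epsilon\delta}$. If $M$ is
a Jordan block with eigenvalue $k\neq0$, then in a suitable null basis
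$\varphi=x_1x_2/s+c(s-1)x_1^2/s^2$ with $c\neq0$. Replacing $x_2+cx_1$ by $x_2$
and scaling gives $\Omega=J^\pm$. If $M$ is nilpotent, we obtain
\begin{equation}\label{perazzo}
\varphi=x_1x_2+x_1^2x_3,
\end{equation}
to which we return below.

\smallskip\noindent\emph{Case 3: $M$ is not scalar and $a\neq1/2$.} Now
$\varphi_2=x_1x_2$, and $\pa_3\varphi_3$ is a monomial other than $x_1x_2$. We may
take it to be $x_1^2$. Then $w=(a,1-a,1-2a)$.

Suppose $a=0$. Then $\varphi=f(x_1)x_2+g(x_1)x_3$ with $f=x_1+\cdots$ and
$g=x_1^2+\cdots$. Equations (\ref{basic}) for $X_2$, $X_3$ read
$(f,g)(1+x_1C)=(x_1,0)$, with $C$ a constant matrix. So the independent functions
$1,f,g$ span the space of all quotients $p(x_1)/\det(1+x_1C)$ with $\deg p\leq2$.
By Lemma~\ref{base}(a), this determinant is a power~$s^j$. If it is constant, a
linear change of $x_2,x_3$ gives~(\ref{perazzo}). Otherwise $\Omega'=\{s>0\}$ and
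$s^j(x_4-\varphi)=y_0+y_1s+y_2s^2$, where $y_0,y_1,y_2$ are independent linear forms
in $x_2,x_3,x_4$. So $\Omega=P'$.

Suppose $a\neq0$. Equation (\ref{basic}) reads $X_3\varphi=0$. Its quadratic
terms, together with the weights, give $X_3=(1+\beta x_2)\pa_3-x_1\pa_2$, where
$\beta=0$ unless $a=1$. Hence
$$\varphi=\Phi(x_1,y),\qquad y:=x_2+x_1x_3+\beta x_2^2/2.$$
If $a=1$, then $\varphi=x_1f(y)$ with $f(y)=y+\cdots$, and
$X_1=(1+cx_2)\pa_1+dx_3\pa_2$. Writing $u=x_1x_3$, equation (\ref{basic}) becomes
$$(1+cx_2)(f+uf')+du(1+\beta x_2)f'=x_2.$$
Setting $x_2=0$ gives $d=-2$ and $f(y)=y$. The coefficient of $u$ then gives
$c=\beta$, and setting $u=0$ gives $\beta=0$. So we have~(\ref{perazzo}).

If $a\neq0,1$, then $0=\det D^2\varphi=-(\pa_y\Phi)^2\pa_y^2\Phi$. So $\Phi$ is
affine in $y$, and by weights $\varphi=x_1x_2+x_1^2x_3+cx_1^r$, where $c=0$ unless
$r=1/a$ is an integer $\geq3$. For $r\geq5$, the terms of degree $r-1$ in
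(\ref{basic}) for $X_1$ give $c=0$. For $r=3$, the last term is absorbed
into~$x_3$. For $r=4$ and $c\neq0$, the weights are positive and we
obtain~(\ref{E3}).

\smallskip
It remains to find $\Omega'$ when $\varphi$ is (\ref{perazzo}) and
$w=(a,1-a,1-2a)$. Since $G'$ preserves $\varphi_3=x_1^2x_3$ up to scale, it
preserves the directions of $dx_1$ and~$dx_3$. For $a=0$ and $a=1/2$,
Lemma~\ref{base}(c) therefore gives $P$, $P'$, $P''$, or~(\ref{E4}). For other $a$,
consider the Heisenberg algebra spanned by $\pa_1-2x_3\pa_2$, $\pa_2$,
$\pa_3-x_1\pa_2$. It is transitive on $\RR^3$ and preserves $\varphi$ up to affine
functions. An element of $\fg'$ differs from an element of this algebra by a linear
field that rescales both $\varphi_2$ and $\varphi_3$, and such a field is diagonal.
As $X_1$ and $X_3$ have non-zero weight, they lie in the Heisenberg algebra and
generate it. So $\Omega=P$.

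\subsection*{The case $m=3$, rank one}
This case does not occur. The tangent hyperplanes of $\Gamma$ form a curve in the
dual projective space, and this curve is an orbit of~$G$. They have no common
point at infinity, since $\varphi$ is not cylindrical. So they have no common point
at all, or exactly one, which we take as the origin.

In the first case the curve spans the dual of $\RR{\mathbb P}^4$, and $\fg$ acts
effectively on it. In the second, $G$ is linear, the curve spans the dual of
$\RR{\mathbb P}^3$, and $\fg$ acts effectively modulo scalars. By Lie's theorem
\cite{Ol}, a finite-dimensional transitive algebra of analytic vector fields on a
curve has dimension at most $3$, with equality only for $\mathfrak{sl}(2,\RR)$.
Since $\dim\fg\geq4$, we are in the second case and
$\fg=\RR\oplus\mathfrak{sl}(2,\RR)$. A point of the curve is fixed by a Borel
subalgebra, so is a highest weight line, and its orbit spans~$(\RR^4)^*$. Thus
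$\RR^4$ is irreducible, contrary to the invariance of the direction of~$\pa_4$.

This completes the proof of Proposition~\ref{affine}.\qed

\section{Holomorphic Equivalence of the Tubes}\label{holo}

We write $x_j=\re z_j$ and often name a tube by its base. First we show that
(\ref{E1})--(\ref{E4}) add nothing to~(\ref{list}). For (\ref{E1}) and (\ref{E2})
this is known \cite{EI,EEI}, but one computation covers (\ref{E3}) as well.

For real polynomials $p,p'$ in $z_1,z_3$ and their conjugates, write $p\equiv p'$ if
$p-p'=\re(a+\bar z_1b)$ with $a,b$ holomorphic polynomials. (When $n=3$, we allow
only~$z_1$.) Since $\re(\bar z_1b)=2x_1\re b-\re(z_1b)$, shears in $z_2$ and $z_n$
then identify $\{x_n>x_1x_2+p\}$ with $\{x_n>x_1x_2+p'\}$. We have
$$x_1^3\equiv0,\qquad x_1^4\equiv\tfrac38|z_1|^4,\qquad
x_1^2x_3\equiv\tfrac12x_3\re z_1^2,\qquad(\re z_1^2)^2\equiv\tfrac12|z_1|^4.$$
So (\ref{E1}) gives $S_3$ and~$S_4^\pm$. Also
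\begin{align*}
x_3^2+x_1^2x_3+\alpha x_1^4&\equiv
\bigl(\re(z_3+\tfrac14z_1^2)\bigr)^2+\tfrac38(\alpha-\tfrac1{12})|z_1|^4,\\
x_1^2x_3\pm x_1^4&\equiv\tfrac12\re(z_3\pm\tfrac32z_1^2)\re z_1^2.
\end{align*}
After scaling $z_1$ and $z_2$, the first line shows that (\ref{E2}) gives $S_4^\pm$
or $N^{\epsilon\delta}$, according to the sign of $\alpha-1/12$. The second shows
that (\ref{E3}) gives~$P$. Finally, the automorphism
$$z\mapsto\bigl(iz_1,\ i(z_2+2z_1z_3),\ -z_3,\ z_4-z_1z_2-z_1^2z_3\bigr)$$
preserves $x_4-x_1x_2-x_1^2x_3$ and takes (\ref{E4}) to~$P''$.

We must now tell the remaining tubes apart. By Bochner's theorem
\cite[Theorem~2.5.10]{H}, the envelope of holomorphy of a tube $D$ is its convex
hull $\widehat D$, so biholomorphisms of tubes extend to their convex hulls. Write
$\widehat D=E\times\CC^l$, where $E$ is a convex tube whose base contains no line,
so that $E$ has a bounded realisation. The fibres of $\widehat D\to E$ are the
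maximal sets on which all bounded holomorphic functions are constant. Hence a
biholomorphism preserves $E$, this fibration, and the \emph{inner boundary}
$$\Sigma:=\pa D\cap\widehat D.$$

The hulls are easily found. Those of $O_n$, $K_n$, $K_{2,2}$, $Q^\pm$, $\Pi$ are the
whole space. If $\Omega=\{x'\in\Omega',\ x_n>\varphi\}$ and $D^2\varphi$ has a
negative eigenvalue, then the hull of $\Omega$ contains~$\Gamma$. Being open and
$G$-invariant, it also contains the orbit below $\Gamma$, and so it is
${\rm conv}(\Omega')\times\RR$.

Near a point where $\Sigma$ is a smooth hypersurface, write the base as
$x_n>\varphi$. The $(1,0)$-tangent space of $\Sigma$ is the complexified tangent
space of~$\Gamma$. The Levi form is a positive multiple of the Hermitian extension
of $D^2\varphi$, with kernel $\cK\otimes\CC$. For a complex field $v(x)$ tangent
to $\Gamma$, put $Z_v=\sum v_j\pa/\pa z_j$. If $\xi$ lies in the kernel, then
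$$[Z_\xi,\overline{Z_v}]=-\tfrac12Z_{M_\xi\bar v}$$
modulo $(0,1)$-fields and the kernel. So the antilinear maps
$v\mapsto M_\xi\bar v$ are CR invariants; they constitute Freeman's second order
Levi form \cite{F}. In particular the condition $M=0$ is invariant. If
$\dim\cK=1$, then so are the rank of $M$ and, up to a positive factor, the
endomorphism~$M^2$.

For cones we need one more invariant. The proof uses polarisation, in the manner
of Webster \cite{We}. Related rigidity results for tubes over cones were obtained
by Fels and Kaup \cite{FK} using Lie algebras.

\begin{lemma}\label{cone}
Let $f,f'$ be real homogeneous polynomials on $\RR^n$, irreducible over~$\CC$. Let
$\Gamma,\Gamma'$ be open pieces of their zero sets on which $df\neq0$, $df'\neq0$,
and $\dim\cK=1$. If a local biholomorphism $F$ takes an open piece of
$\Gamma+i\RR^n$ into $\Gamma'+i\RR^n$, then the complex cones $\{f=0\}$ and
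$\{f'=0\}$ are linearly equivalent.
\end{lemma}

\noindent{\em Proof:}\quad The Levi kernel at $z$ is spanned by the radial vector
$z+\bar z$, and $F$ preserves Levi kernels. Put $\bar F(w)=\overline{F(\bar w)}$.
The holomorphic identities
$$f'\bigl(F(z)+\bar F(w)\bigr)=0,\qquad
dF_z(z+w)\wedge\bigl(F(z)+\bar F(w)\bigr)=0$$
hold when $w=\bar z$ and $f(z+w)=0$. These points form a maximally totally real
submanifold of the complex hypersurface $f(z+w)=0$, so the identities hold on an
open piece of that hypersurface. Fixing $z$ and varying $w$, we see that $dF_z$
maps an open piece of $\{f=0\}$ into $\{f'=0\}$. Irreducibility gives the
result.\qed

\smallskip\noindent{\em Proof of Theorem~\ref{classify}:}\quad
It remains to prove that different products from (\ref{list}) give inequivalent
tubes. Multiplying by $\CC^{4-n}$, we may assume $n=4$. Counting by the partitions
$1+1+1+1$, $2+1+1$, $2+2$, $3+1$, $4$, there are $5+9+6+16+36=72$ products. We
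divide them into four groups according to~$\Sigma$. Below, $\Delta$ is the disc and
$\BB$ is the ball in~$\CC^2$.

\smallskip\noindent\emph{(i) $\Sigma$ is empty ($16$ domains).} These are the
products of $\RR$, $\RR_+$, $B_n^+$, $L_n^+$, $V^{++}$. The tubes over $\RR_+$,
$B_n^+$, $L_n^+$, $V^{++}$ are the disc, the balls, the Lie balls, and
Pyatetskii-Shapiro's non-symmetric domain. They are irreducible and mutually
inequivalent, and a bounded homogeneous domain determines its irreducible factors
\cite{P-S,KT}. So $E$ distinguishes these domains.

\smallskip\noindent\emph{(ii) $\Sigma$ contains a Levi non-degenerate hypersurface
($13$ domains).} These are $B_4^-$, $S_4^\pm$, $N^{\epsilon\delta}$,
$H_\gamma^\pm$, which are mutually inequivalent by \cite[Theorem~0.1]{EEI}.

\smallskip\noindent\emph{(iii) An open part of $\Sigma$ has codimension at least
two ($10$ domains).} The codimension is $4$ for $O_4$. It is $3$ for
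$O_3\times\RR$ and $O_3\times\RR_+$, which $E$ distinguishes. It is $2$ for $\Pi$
and the six products of $O_2$ with a planar domain. Among these seven, $E$ singles
out $O_2\times\RR\times\RR_+$, $O_2\times\RR_+^2$, and $O_2\times B_2^+$. For
$O_2\times B_2^-$, the set $\Sigma$ also contains a hypersurface. For
$O_2\times O_2$, it is singular and of pure codimension two. For $O_2\times\RR^2$,
it is smooth and Levi flat. For $\Pi$, it is smooth and not Levi flat.

\smallskip\noindent\emph{(iv) The other $33$ domains.} The table below gives the
Levi signature, or rank, on the part of $\Sigma$ where the rank is greatest. It also
gives the type of $M$ there, and $E$ in brackets when $E$ is not a point. The type
of $M$ comes from Case~2 of Section~\ref{graphs}, or from the fact that $M_\xi=1$
for the radial field $\xi$ of a cone.
$$\renewcommand{\arraystretch}{1.25}\begin{array}{l|l|l}
\mbox{Levi}&M&\mbox{Bases}\\ \hline
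\mbox{rank }1&0&B_2^-\times\RR^2,\ \ B_2^-\times B_2^-,\ \
B_2^-\times\RR\times\RR_+\,[\Delta],\\
&&B_2^-\times\RR_+^2\,[\Delta^2],\ \ B_2^-\times B_2^+\,[\BB]\\
\mbox{rank }1&\neq0&K_3\times\RR,\ \ Q^+,\ \ Q^-,\ \ K_3\times\RR_+\,[\Delta],\\
&&L_3^-\times\RR\,[\Delta],\ \ L_3^-\times\RR_+\,[\Delta^2]\\ \hline
(0,2)&0&B_3^-\times\RR,\ \ B_3^-\times\RR_+\,[\Delta]\\
(0,2)&\mbox{identity}&K_4,\ \ L_4^-\,[\Delta]\\
(0,2)&{\rm diag}(1,0)&V^{--}\,[\Delta]\\ \hline
(1,1)&0&S_3\times\RR,\ \ T^-,\ \ S_3\times\RR_+\,[\Delta],\ \
S_3'\times\RR\,[\Delta],\\
&&S_3'\times\RR_+\,[\Delta^2],\ \ T^+\,[\BB]\\
(1,1)&\mbox{identity}&K_{2,2},\ \ Y\,[\Delta],\ \ Y''\,[\Delta],\ \ Y'\,[\Delta^2]\\
(1,1)&{\rm diag}(1,0)&V^{+-}\,[\Delta],\ \ V^{-+}\,[\Delta]\\
(1,1)&\mbox{invertible Jordan block}&J^+\,[\Delta],\ \ J^-\,[\Delta]\\
(1,1)&\mbox{nilpotent, }\neq0&P,\ \ P'\,[\Delta],\ \ P''\,[\Delta]
\end{array}$$
We separate the entries for which all three data agree.
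\begin{itemize}
\item The set $\Sigma$ is smooth for $B_2^-\times\RR^2$, $L_3^-\times\RR$,
$S_3\times\RR$. It is singular for $B_2^-\times B_2^-$, $K_3\times\RR_+$, $T^-$.
\item For $K_3\times\RR$, the singular set of $\Sigma$ is the tube over a line. For
$Q^\pm$, it is the tube over the $2$-dimensional cone of cubes of linear forms.
\item The smooth part of the discriminant consists of the cubics $\ell^2\ell'$ with
$\ell,\ell'$ independent, and is a single orbit of ${\rm GL}^+(2,\RR)$. Its tangent
hyperplane depends only on $\ell$, so the Levi rank is one. Since $Q^+$ and $Q^-$
lie on opposite sides of it, their Levi forms have opposite signs.
\item The Levi kernel is tangent to the fibres of $\widehat D\to E$ for
$S_3'\times\RR$ and $P'$. It is transverse to them for $S_3\times\RR_+$ and~$P''$.
(For (\ref{perazzo}) the kernel is spanned by $\pa_3-2x_1\pa_2$.)
\item For $V^{\epsilon\delta}$, the Levi form has sign $\epsilon$ on the image
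of~$M^2$.
\item For $J^\pm$, at $x'=(1,0,0)$, formula (\ref{M}) gives $M=1+\nu$, where
$\nu^2=0$ and $D^2\varphi(\nu v,v)=\pm2v_2^2$. The nilpotent part of $M^2$ is
$2\nu$. So its pairing with the Levi form is semi-definite, of sign~$\pm$.
\item The cones bounding $Y$ and $Y''$ are irreducible, of degrees $2$ and~$3$. So
Lemma~\ref{cone} distinguishes them.
\end{itemize}
All $72$ tubes are thus inequivalent, and the theorem is proved.\qed

\section{A Continuous Family in $\CC^n$ for $n\geq5$}\label{five}

The parameter in (\ref{E2}) disappears from the tube, except for a sign. It
survives if we first pass to the cone over the base.

\smallskip\noindent{\em Proof of Theorem~\ref{family}:}\quad
Use coordinates $(x_0,\dots,x_4,y)$ on $\RR^n$, with $y\in\RR^{n-5}$. Put
$q=x_1x_2+x_3^2+\sum y_j^2$ and, for $\alpha\neq0$,
$$f_\alpha:=x_0^3x_4-x_0^2q-x_0x_1^2x_3-\alpha x_1^4,\qquad
\Omega_\alpha:=\{x_0>0,\ f_\alpha>0\}.$$
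The section $x_0=1$ of $\Omega_\alpha$ is $x_4>\varphi_\alpha$, where
$\varphi_\alpha:=q+x_1^2x_3+\alpha x_1^4$. It is affinely homogeneous: use the
fields given for (\ref{E2}) in Section~\ref{bases}, translations in $y$, and a
diagonal group. So the cone $\Omega_\alpha$ is affinely homogeneous too. The
Hessian of $\varphi_\alpha$ is non-degenerate and indefinite. Hence the hull of
$\Omega_\alpha$ is $\{x_0>0\}$, and $\Sigma$ is the tube over
$\{x_0>0,\ f_\alpha=0\}$, on which $\dim\cK=1$. The polynomial $f_\alpha$ is
irreducible, being linear in $x_4$ with coprime coefficients.

Suppose that the tubes over $\Omega_\alpha$ and $\Omega_\beta$ are biholomorphic.
By Lemma~\ref{cone}, the complex projective hypersurfaces $f_\alpha=0$ and
$f_\beta=0$ are projectively equivalent. Their points with $x_0=0$ have $x_1=0$ and
are singular. So their smooth loci are the complex graphs of $\varphi_\alpha$ and
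$\varphi_\beta$. An affine function with no zero on such a graph is constant, since
a polynomial without complex zeros is constant. The equivalence therefore
preserves the hyperplane $x_0=0$, and is affine.

The complex flows of the same fields act transitively on the complex graph, so we
may assume that the equivalence is a linear map~$L$. Then
$(x_4-\varphi_\beta)\circ L=c\,(x_4-\varphi_\alpha)$ for some $c\neq0$, and we
compare terms of equal degree. The linear terms show that $L$ preserves $x_4=0$.
The cubic terms give $x_1\circ L=\lambda x_1$ and $x_3\circ L=\mu x_3$, with
$\lambda^2\mu=c$. The quadratic terms give $q\circ L=cq$. Since $dx_3$ is not null
for the form dual to $q$, this implies $\mu^2=c$, and hence $\lambda^4=c$. The
quartic terms give $\beta\lambda^4=c\alpha$. So $\alpha=\beta$.\qed

\smallskip
Finally, here is the example promised in the introduction. For $n\geq2$, let $D$ be
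the tube over $\RR^n\setminus\ZZ^n$. The shears
$$z_j\mapsto z_j+i(a+be^{i\pi z_l}),\qquad j\neq l,\quad a,b\in\RR,$$
preserve $\ZZ^n+i\RR^n$. When $x_l\notin\ZZ$, they move $z_j$ to any prescribed
value. So $D$ is holomorphically homogeneous. But its inner boundary has infinitely
many components, whereas that of a tube with affinely homogeneous base is
semi-algebraic. Thus $D$ is not biholomorphic to any such tube.

\end{document}
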